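# Snakes and ladders in bistable lattices at every coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramburger and Sandstede proved that localized states of the discrete cubic–quintic Ginzburg–Landau equation snake when the coupling $d$ is sufficiently small. They gave numerical evidence that this holds for all $d>0$. We prove it for all $d>0$, for a class of nonlinearities that also contains the Nagumo cubic. We show that both snakes emanate from the zero solution, alternate in stability, and are joined by infinitely many rungs of asymmetric states. For analytic maps, we also remove the nondegeneracy hypotheses on folds from their general theorem. No step is computer-assisted.

## 1. Introduction

We study stationary states of $\dot U_n=d\Delta U_n+f(U_n,\mu)$, where $\Delta U_n=U_{n+1}+U_{n-1}-2U_n$. These are the solutions of
$$d\Delta U_n+f(U_n,\mu)=0,\qquad n\in\mathbb Z. \tag{1}$$

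### Previous results

Bramburger and Sandstede [1, Theorems 2.4 and 2.5], following Beck et al. [2], showed that a loop of heteroclinic orbits of a reversible planar map forces snakes or isolas of homoclinic orbits. They assume that the loop exists, is regular, and has only quadratic folds. Their global description of asymmetric branches also assumes that different folds occur at different parameter values.

They construct the loop for the cubic–quintic lattice when $0<d\ll1$, and Bramburger [3] does so for the Nagumo lattice when $0<d\ll 1$. Ruan, Hughes and Bramburger [4] show that wide localized states inherit the point spectrum of their fronts. Near the continuum limit, snaking has been derived by formal exponential asymptotics [5]. Computer-assisted proofs exist for particular other models [6, 7].

To my knowledge, snaking in the cubic–quintic and Nagumo lattices has been proved only for small $d$. Bistability alone cannot give it for all $d$, because for some nonlinearities the interval of parameters with stationary fronts collapses to a point [8, 9].

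### The lattice theorem

Let $f$ be real-analytic near $\mathbb R\times[0,1]$ and entire in $u$. We assume:

- **(F1)** There are continuous $a,b$ on $[0,1]$ such that $f(\cdot,\mu)$ vanishes at $0,a(\mu),b(\mu)$. Moreover $0<a<b$ on $(0,1)$, $a(0)=0$ and $a(1)=b(1)$.
- **(F2)** For each $\mu\in[0,1]$ there is $c(\mu)\in(0,b(\mu))$ such that $f_u(\cdot,\mu)$ is strictly increasing on $[0,c]$ and strictly decreasing on $[c,b]$.
- **(F3)** $f_\mu<0$ for $0<u<b(\mu)$ and $0<\mu<1$.

These hold for the nonlinearity $f=-\mu u+2u^3-u^5$ of [1], with $c=\sqrt{3/5}$. They also hold for $f=u(1-u)(u-\mu)$, with $c=(1+\mu)/3$.

A *front* is a strictly increasing solution of (1) with limits $0$ and $b(\mu)$. A sequence is *unimodal* if it is nondecreasing up to some site and nonincreasing afterwards. A *pulse* is a unimodal solution with values in $(0,b(\mu))$ that tends to $0$ at $\pm\infty$. Its *width* is $\#\{n:U_n\ge b(\mu)/2\}$.

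For $N\in\{0,1\}$, let $\mathcal P_N\subset\ell^\infty\times(0,1)$ be the set of pulses $(U,\mu)$ with $U_n=U_{N-1-n}$. Thus $\mathcal P_0$ consists of the bond-centred pulses and $\mathcal P_1$ of the site-centred ones. A solution is *stable* if $\mathcal L=d\Delta+f_u(U_n,\mu)$ has strictly negative spectrum on $\ell^2$, and *unstable* if $\mathcal L$ has a positive eigenvalue.

**Theorem A.** *For every $d>0$ the following hold, with some $\eta\in(0,1)$.*

**(a) Fronts.** *The set of all fronts is the image of an injective analytic immersion $\mathbb R\ni\sigma\mapsto(V(\sigma),m(\sigma))$ with*
$$V_n(\sigma+1)=V_{n+1}(\sigma),\qquad m(\sigma+1)=m(\sigma).$$
*Moreover $\mu_-:=\min m<\max m=:\mu_+$.*

**(b) Snakes.** *For $N=0,1$ there is an injective continuous curve $(U^N(\sigma),\mu_N(\sigma))\in\mathcal P_N$, $0<\sigma<\infty$, which tends to $(0,0)$ as $\sigma\to0$. For large $\sigma$ it is analytic, the width is $2\sigma+O(1)$, and*
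$$\partial_\sigma^k(\mu_N-m)(\sigma)=O(\eta^\sigma)\qquad\text{for each }k\ge0.$$
*In particular, $\mu_N$ turns infinitely often. Every sufficiently wide element of $\mathcal P_N$ lies on this curve.*

**(c) Rungs.** *For every large integer $j$, a path of pulses of width $2j+O(1)$ joins the two snakes. Apart from its endpoints, it consists of pulses with no reflection symmetry. Along it, $\mu$ comes within $O(\eta^j)$ of both $\mu_-$ and $\mu_+$.*

**(d) Stability.** *Fix $\sigma$. If $m'(\sigma)<0$, then $V(\sigma)$ is stable, and so is $U^N(\sigma+j)$ for all large integers $j$. If $m'(\sigma)>0$, they are unstable.*

By (a), the discrete Nagumo equation has a pinning interval of positive length for every $d>0$. We do not claim that $m$ has exactly two critical points per period, or that every narrow symmetric pulse lies on a snake.

### The theorem for reversible maps

Let $F(\cdot,\mu)$, with $\mu$ in an open interval, be a real-analytic family of diffeomorphisms of $\mathbb R^2$. Assume $RFR=F^{-1}$ for a linear reflection $R$. Let $p_0(\mu),p_1(\mu)\in\operatorname{Fix}R$ be distinct analytic families of saddle fixed points, with $p_1$ having positive multipliers. An orbit is *symmetric* if $R$ maps it to itself as a set.

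An orbit $z=(z_n)$ from $p_0$ to $p_1$ is *regular* if the solutions $(v,\nu)\in\ell^\infty\times\mathbb R$ of
$$v_{n+1}=F_z(z_n,\mu)v_n+F_\mu(z_n,\mu)\nu$$
form a line. The corresponding operator is Fredholm of index one, so this is Hypothesis 3(1) of [1].

For $w\in\{0,1\}$, a *regular $w$-loop* is an analytic immersion $\sigma\mapsto(z(\sigma),m(\sigma))$ of regular heteroclinic orbits with
$$z_n(\sigma+1)=z_{n+w}(\sigma),\qquad m(\sigma+1)=m(\sigma),$$
whose induced map from $\mathbb R/\mathbb Z$ to pairs (orbit modulo shift, parameter) is injective. Nothing is assumed about the critical points of $m$.

**Theorem B.** *Given a regular $w$-loop, there are $L_0$ and $\eta\in(0,1)$ such that the following hold for $N\in\mathbb Z$.*

**(a)** *There is an analytic curve $\mathcal S_N$ of orbits homoclinic to $p_0$ with $z_n=Rz_{N-n}$, parametrized by those $\sigma$ for which $L=N+2w\sigma\ge L_0$. On it, $\mu-m(\sigma)$ and each of its derivatives are $O(\eta^L)$. Modulo shifts, the $\mathcal S_N$ form two disjoint simple rays (snakes) if $w=1$, and infinitely many disjoint circles (isolas) if $w=0$.*

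**(b)** *For each integer $j$ with $L=N+2wj\ge L_0+2$, a path of homoclinic orbits runs from $\mathcal S_N$ to $\mathcal S_{N+w}$, with endpoints at $\sigma=j+O(1)$. Its interior points are asymmetric. Along it, $\mu$ comes within $O(\eta^L)$ of both $\min m$ and $\max m$.*

So for analytic maps, snakes, isolas and rungs exist without Hypotheses 3(2) and 5 of [1]. This is needed for Theorem A, since those hypotheses are not known for general $d$.

There are two main new ideas. First, every front becomes stable when one suitably chosen site is held fixed. This gives regularity for every $d$ without estimating exponentially small quantities. Second, an exact local first integral turns the existence of rungs into a version of the classical mountain-climbing problem, which needs no genericity.

## 2. Fronts

Rolle's theorem, (F1), (F2) and continuity give the following facts.

- For all $\mu\in[0,1]$, $f<0$ on $(0,a)$ and $f>0$ on $(a,b)$. The function $c$ is continuous.
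- For $0<\mu<1$, $f_u(0)<0$, $f_u(a)>0$ and $f_u(b)<0$.
- At $\mu=0$, $f_u(0)=0>f_u(b)$. At $\mu=1$, $f_u(b)=0>f_u(0)$.

For a solution $U$, put $D_n=U_{n+1}-U_n$ and $q_n=f_u(U_n,\mu)$. Subtracting consecutive equations in (1) gives
$$d\Delta D_n+r_nD_n=0,\qquad r_n=\int_0^1f_u(U_n+sD_n,\mu)\,ds. \tag{2}$$

We use the standard maximum principle.

**(MP)** Let $D$ be a bounded solution of $d\Delta D_n+r_nD_n=0$ on a finite or half-infinite interval $I\subset\mathbb Z$, with $\sup_I r<0$. If $D\ge0$ at the sites adjacent to $I$, and $D>0$ at one of them, then $D>0$ on $I$. On a half-infinite interval, every bounded solution decays exponentially.

The next lemma is elementary; compare [10, Lemma 2.2].

**Lemma 1.** *Let $\mu\in[0,1]$, and let $U$ be a nonconstant solution with values in $[0,b]$. Then $0<\mu<1$. If $U$ is nondecreasing, it is a front. If $U$ is unimodal, it is a pulse.*

*Proof.* If some $U_n\in\{0,b\}$, then (1) forces $U_{n\pm1}=U_n$, so $U$ is constant. Hence $0<U<b$. If $U\le a$ everywhere, then $U$ is convex and bounded, hence constant. Likewise $U\ge a$ is impossible. So $U$ takes values on both sides of $a$, and $0<\mu<1$.

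Limits at $\pm\infty$ are zeros of $f$. If $U$ is nondecreasing, they must be $0$ and $b$. In this case $D_n=0$ would force $D\equiv0$ by (2), so $U$ is a front.

If $U$ is unimodal, each limit is $0$ or $a$. A tail tending to $a$ does so monotonically from above and is concave. It is therefore constant, which forces $U\equiv a$. So both limits are $0$. ∎

### Holding one site fixed

A *pivot* of a front is a site at which $q_n$ is maximal. By (F2), a front has either one pivot, or two adjacent pivots $k,k+1$ with $U_k<c<U_{k+1}$. The pivots of nearby fronts are among those of the given front.

At a front, $\mathcal L$ is a finite-rank perturbation of an operator $d\Delta+\tilde q$ with $\sup\tilde q<0$. So it is Fredholm of index zero on $\ell^\infty$ and has strictly negative essential spectrum on $\ell^2$.

**Lemma 2.** *Let $k$ be a pivot of a front $(U,\mu)$, for any $d>0$.*

1. *There is $\gamma>0$ such that $\langle v,\mathcal Lv\rangle\le-\gamma\|v\|_2^2$ for all $v\in\ell^2$ with $v_k=0$.*
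2. *The solutions $(v,\nu)\in\ell^\infty\times\mathbb R$ of*
$$\mathcal Lv+\nu f_\mu(U,\mu)=0 \tag{3}$$
*form a line, and every nonzero solution has $v_k\ne0$. If there are two pivots, $v$ has the same sign at both.*
3. *Take a solution of (3) with $v_k>0$. The front is stable if $\nu<0$ and unstable if $\nu>0$.*

*Proof.* (1) By (F2), $r_n>\min(q_n,q_{n+1})$. Since $q$ is nondecreasing up to $k$ and nonincreasing afterwards,
$$r_n>q_n\quad(n<k),\qquad r_{n-1}>q_n\quad(n>k).$$
Define $\psi_n=D_n$ for $n<k$, $\psi_k=0$, and $\psi_n=D_{n-1}$ for $n>k$. By (2),
$$(\mathcal L\psi)_n\le(q_n-r_n)D_n<0\quad(n<k),\qquad(\mathcal L\psi)_n\le(q_n-r_{n-1})D_{n-1}<0\quad(n>k).$$
Let $v$ be finitely supported with $v_k=0$. On each bond not containing $k$, use
$$2v_nv_{n+1}\le \frac{\psi_{n+1}}{\psi_n}v_n^2+\frac{\psi_n}{\psi_{n+1}}v_{n+1}^2.$$
This gives
$$\langle v,\mathcal Lv\rangle\le\sum_{n\ne k}\frac{(\mathcal L\psi)_n}{\psi_n}v_n^2.$$
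By Fatou's lemma, this extends to all $v\in\ell^2$ with $v_k=0$. So the compression of $\mathcal L$ to $\{v_k=0\}$ has no eigenvalue in $[0,\infty)$. Its essential spectrum is also negative, which proves (1).

(2) By (1), the form $\langle v,\mathcal Lv\rangle$ has a unique maximizer $\chi$ on $\{v\in\ell^2:v_k=1\}$. It satisfies $(\mathcal L\chi)_n=0$ for $n\ne k$, and so decays exponentially. Replacing $\chi$ by $|\chi|$ cannot decrease the form, so $\chi\ge0$. A zero of $\chi$ would propagate to the site $k$, so $\chi>0$.

Put $\rho=(\mathcal L\chi)_k$ and $\kappa=-\langle\chi,f_\mu(U,\mu)\rangle$. By (F3), $\kappa>0$. Pairing (3) with $\chi$ gives
$$\rho v_k=\kappa\nu. \tag{4}$$
If $v_k=0$, then $\nu=0$ and $\mathcal Lv=0$. Then $v\in\ell^2$ by (MP), and $v=0$ by (1). So the solution space has dimension at most one. The operator in (3) has index one, so the dimension is exactly one and the operator is onto.

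Suppose $k$ and $k+1$ are both pivots. Changing the sign of $(v,\nu)$ if necessary, assume $\nu\le0$. Multiply (3) by $\chi_n$ and sum over $n>k$ to obtain
$$d(v_{k+1}-\chi_{k+1}v_k)=\nu\sum_{n>k}\chi_nf_\mu(U_n,\mu)\ge0.$$
Thus $v_k>0$ implies $v_{k+1}>0$. The mirror argument at the pivot $k+1$ gives the converse. Neither number vanishes, so their signs agree.

(3) Any $g\in\ell^2$ can be written $g=g_k\chi+g'$ with $g'_k=0$. Then
$$\langle g,\mathcal Lg\rangle=\rho g_k^2+\langle g',\mathcal Lg'\rangle.$$
By (4), $\rho$ has the sign of $\nu$. The claim follows from (1). ∎

### The manifold of fronts

Let $\mathcal M\subset\ell^\infty\times(0,1)\times(0,\infty)$ be the set of triples $(U,\mu,d)$ with $U$ a front. Let $\Gamma_d$ be its fibre over $d$, and let $(SU)_n=U_{n+1}$.

The set $\mathcal M$ is open among all solutions. Indeed, a solution near a front has $D>0$ on a large finite window and $\sup r<0$ outside it. By (MP) it is increasing, and its limits must be $0$ and $b$.

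By Lemma 2 and the implicit function theorem, $\mathcal M$ is an analytic surface on which $d$ is a submersion. The shift acts freely and properly discontinuously on $\mathcal M$, since it translates the pivots. By Lemma 2(2), the condition $v_k>0$ orients all the curves $\Gamma_d$, continuously on $\mathcal M$.

**Lemma 3.** *The map $d:\mathcal M/\langle S\rangle\to(0,\infty)$ is proper.*

*Proof.* Let $(U^j,\mu_j,d_j)\in\mathcal M$ with $d_j\to d>0$ and $\mu_j\to\mu\in[0,1]$. Choose $t\in(0,b(\mu))$ with $f(t,\mu)\ne0$, and shift so that $U^j_0\le t<U^j_1$. A subsequence converges pointwise to a nondecreasing solution.

If this limit were constant it would equal $t$, which is impossible. By Lemma 1 it is a front and $0<\mu<1$. The convergence is uniform, because the sequences are monotone and $b(\mu_j)\to b(\mu)$. ∎

**Lemma 4.** *For small $d>0$, the curve $\Gamma_d$ is nonempty and connected, and $S$ moves its points in the positive direction.*

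*Proof.* Choose $\varepsilon\in(0,\frac12)$ such that $f_u(0)>f_u(b)$ for $\mu\le\varepsilon$ and $f_u(0)<f_u(b)$ for $\mu\ge1-\varepsilon$. Let $\bar U(\mu)$ equal $0$ for $n\le0$ and $b(\mu)$ for $n\ge1$. This is a nondegenerate solution at $d=0$.

For small $d$, the implicit function theorem continues it to a locally unique arc $A$ of solutions, parametrized by $\mu\in[\varepsilon,1-\varepsilon]$. These are fronts by (MP), and they are stable because $\sup q<0$. The endpoint at $\mu=\varepsilon$ has the single pivot $0$. The endpoint $P$ at $\mu=1-\varepsilon$ has the single pivot $1$.

We claim that for small $d$, every front with two pivots is a shift of a point of $A$. Take fronts with pivots $0,1$ along a sequence $d\to0$. Pass to a subsequence on which $\mu$ converges and $(U_0,U_1)\to(\alpha,\beta)$. Then $\alpha\le c\le\beta$, and $\alpha,\beta$ are zeros of $f$.

By (2), $q_0=q_1<r_0<2d$, so $f_u(\alpha)=f_u(\beta)\le0$. Since $f_u>0$ at any zero in $(0,b)$, we get $\alpha=0$ and $\beta=b$. The equality $f_u(0)=f_u(b)$ puts the limiting $\mu$ in $(\varepsilon,1-\varepsilon)$. By monotonicity, the fronts converge uniformly to $\bar U(\mu)$. Local uniqueness proves the claim.

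By Lemma 3, $\Gamma_d/\langle S\rangle$ is a finite union of circles. On a circle containing no front with two pivots, the value of $U$ at the pivot would be a smooth function. By Lemma 2(2) it would have no critical point, which is impossible. So every circle meets the image of $A$, and there is exactly one circle.

Now follow $\Gamma_d$ from $P$ in the positive direction, once around this circle. By (4) and stability, $\mu$ decreases along $A$. So we first traverse $A$, arriving with pivot $0$. By the claim, the pivot does not change again. We therefore end at the shift of $P$ with pivot $0$, which is $SP$. This proves the lemma. ∎

The next lemma is Ushiki's theorem [11] in our setting. We recall its proof.

**Lemma 5.** *For fixed $d$ and $\mu$, there are at most countably many fronts.*

*Proof.* With $z_n=(U_{n-1},U_n)$, equation (1) reads $z_{n+1}=F(z_n,\mu)$, where
$$F((u,v),\mu)=\bigl(v,\;2v-u-f(v,\mu)/d\bigr). \tag{5}$$
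This is a holomorphic automorphism of $\mathbb C^2$ with saddles $p_0=(0,0)$ and $p_1=(b,b)$. The complex manifolds $W^u(p_0)$ and $W^s(p_1)$ are the images of injective holomorphic immersions $\phi_0,\phi_1:\mathbb C\to\mathbb C^2$.

Suppose there are uncountably many fronts. Then the analytic set $\{(\xi,\zeta):\phi_0(\xi)=\phi_1(\zeta)\}$ has nonisolated points. At each of them the two curve germs coincide. So these points form a closed subset of $\mathbb C^2$ that is the graph of a biholomorphism between open subsets of $\mathbb C$.

Glue two copies of $\mathbb C$ along this graph. The result is a connected Hausdorff Riemann surface $X$ with a nonconstant holomorphic map to $\mathbb C^2$. The first copy is a proper subset of $X$, since $p_1\notin W^u(p_0)$.

Lift the inclusion of that copy to the universal cover of $X$. The cover is not the disc, by Liouville's theorem. It is not $\mathbb C$, because an injective entire function is onto. So $X$ is the sphere, and the map to $\mathbb C^2$ is constant. This is a contradiction. ∎

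**Proof of Theorem A(a).** By Ehresmann's theorem, the proper submersion $\mathcal M/\langle S\rangle\to(0,\infty)$ is a trivial fibre bundle. A trivialization lifts to $\mathcal M$ and commutes with $S$. Hence the conclusions of Lemma 4 hold for every $d>0$.

So $\Gamma_d/\langle S\rangle$ is an analytic circle and $\Gamma_d$ is its universal cover. Lifting a positively oriented analytic parametrization by $\mathbb R/\mathbb Z$ gives $(V(\sigma),m(\sigma))$. By Lemma 5, $m$ is not constant. ∎

The map (5) is reversible under $R(u,v)=(v,u)$, and its saddles $p_0,p_1$ have positive multipliers. By Lemma 2(2), **the fronts form a regular 1-loop for every $d>0$.**

## 3. Proof of Theorem B

### An exact normal form

Let $K$ be a compact parameter interval containing the range of $m$ in its interior. The following normal form goes back to Moser [12] for area-preserving maps; see [13] for pairs of involutions. We give a proof because we need analytic dependence on $\mu$.

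**Lemma 6.** *There are analytic coordinates $(x,y)$ centred at $p_1$, depending analytically on $\mu\in K$, in which*
$$R(x,y)=(y,x),\qquad F(x,y)=(\Lambda^{-1}x,\Lambda y),\qquad\Lambda=\Lambda(xy,\mu)>1.$$

*Proof.* Translate $p_1$ to $0$. Let $\lambda^{\pm1}$ be its multipliers, with $\lambda>1$, and put $t=\lambda+\lambda^{-1}$. If $e$ is a stable eigenvector, chosen analytically in $\mu$, then $Re$ is an unstable one. Let $\varphi$ be the linear form with $\varphi(e)=\varphi(Re)=1$.

By their linear parts, both $(\varphi,\varphi F^{-1})$ and $(u,v)=(\varphi,\varphi F-\varphi F^{-1})$ are local coordinate systems. In the second, $R(u,v)=(u,-v)$. The function $\varphi F+\varphi F^{-1}$ is $R$-invariant, so
$$\varphi F+\varphi F^{-1}=tu+Q(u,v),$$
where $Q=O(u^2+v^2)$ is even in $v$. Rescaling by $\varepsilon$ replaces $Q$ by $Q_\varepsilon=\varepsilon^{-1}Q(\varepsilon u,\varepsilon v)$.

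Let $\Omega$ be a small complex neighbourhood of $K$. Put $E=xy$, and $e_k=y^k$, $e_{-k}=x^k$ for $k\ge0$. Consider series
$$h=\sum_{k\in\mathbb Z}h_k(E,\mu)e_k,\qquad\|h\|=\sum_k\sup|h_k|<\infty,$$
with $h_k$ holomorphic on $\{|E|<1\}\times\Omega$ and real for real arguments. They form a Banach algebra, since $e_je_k=E^ie_{j+k}$ for some $i\ge0$.

Given a small $h$ with $h_k=h_{-k}$, define $\Lambda$ near $\lambda$ by $\Lambda+\Lambda^{-1}=t+h_1$. Define series $u,v$ by
$$u_{\pm1}=1,\qquad u_k=\frac{h_k}{\Lambda^k+\Lambda^{-k}-t}\quad(k\ne\pm1),\qquad v_k=(\Lambda^k-\Lambda^{-k})u_k.$$
The denominator equals $\Lambda^{|k|}(1-\lambda\Lambda^{-|k|})(1-\lambda^{-1}\Lambda^{-|k|})$. For $k\ne\pm1$ and $\Lambda$ in a small disc about $\lambda$, its modulus is at least a fixed multiple of $|\Lambda|^{|k|}$.

So the factors multiplying $h_k$ in $u_k$ and $v_k$ are bounded uniformly in $k$. By Cauchy's estimate they are uniformly Lipschitz in $\Lambda$ on a smaller disc. Thus $h\mapsto(u,v)$ is bounded and Lipschitz on a small ball.

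On bounded sets, $Q_\varepsilon$ and its Lipschitz constant are $O(\varepsilon)$. Since $Q$ is even in $v$, the map $h\mapsto Q_\varepsilon(u,v)$ preserves the symmetry $h_k=h_{-k}$. For small $\varepsilon$ it is a contraction and has a fixed point. With $T(x,y)=(\Lambda^{-1}x,\Lambda y)$, the fixed point satisfies
$$u\circ T+u\circ T^{-1}=tu+Q_\varepsilon(u,v),\qquad u\circ T-u\circ T^{-1}=v. \tag{6}$$

Let $\Phi(x,y)$ be the point with rescaled coordinates $(u,v)(x,y)$. At the origin, $v=0$ and $(2-t)u=O(\varepsilon u^2)$, so $\Phi(0)=0$. The linear parts $x+y$ and $(\Lambda-\Lambda^{-1})(y-x)$ show that $\Phi$ is a local diffeomorphism. Also $\Phi(y,x)=R\Phi(x,y)$.

Finally, (6) gives $\varphi F^{\pm1}\Phi=\varphi\Phi T^{\pm1}$. So $F\Phi$ and $\Phi T$ have the same coordinates $(\varphi,\varphi F^{-1})$, and they agree. ∎

Fix a small box $B=\{|x|,|y|<\delta\}$ on which $F^{\pm1}$ have this form. The function $E=xy$ is constant along orbit segments in $B$. Replacing $(x,y)$ by $(-x,-y)$ if necessary, we may assume that the loop approaches $p_1$ along the positive $x$-axis.

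### Exact matching equations

Let $\Sigma$ be the set of pairs (nontrivial orbit in $W^u(p_0)$ modulo shift, parameter $\mu$). Analytic linearization of $F$ on $W^u(p_0)$ identifies $\Sigma$ with one or two cylinders. The loop is an embedded analytic circle $C\subset\Sigma$.

Near a point of $C$, evaluate $xy$ at a fixed late iterate. The resulting germ does not depend on the iterate chosen. So these germs define an analytic function $E$ near $C$.

Consider the surfaces swept out by $W^u(p_0)$ and $W^s(p_1)$ in $(z,\mu)$-space. A common tangent vector generates a bounded solution of the variational equation, so regularity makes the surfaces transverse along the loop. Locally $W^s(p_1)=\{y=0\}$, and $x>0$ on the loop. Hence $E$ vanishes on $C$ and has no critical point there.

Flowing from $C$ along $\nabla E/|\nabla E|^2$ gives analytic coordinates $(\sigma\bmod1,E)$, $|E|\le E_0$, on a neighbourhood of $C$ in $\Sigma$. Lift them to orbits $z(\sigma,E)$ with parameter $M(\sigma,E)$. Then $z(\sigma,0)=z(\sigma)$, $M(\sigma,0)=m(\sigma)$, and
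$$z_n(\sigma+1,E)=z_{n+w}(\sigma,E),\qquad M(\sigma+1,E)=M(\sigma,E).$$
By Lemma 6, the point $z_n(\sigma,E)$ has coordinates
$$x_n=\Lambda^{-n-\theta(\sigma,E)},\qquad y_n=E\Lambda^{n+\theta(\sigma,E)},\qquad\Lambda=\Lambda(E,M(\sigma,E)), \tag{7}$$
for all $n$ for which this pair lies in $B$. Here $\theta$ is analytic and $\theta(\sigma+1,E)=\theta(\sigma,E)+w$.

The sequence $Rz_{N-n}(\tau,E)$ is an orbit in $W^s(p_0)$. By (7), it coincides with $z_n(\sigma,E)$, at the same parameter, if $E$ is small and
$$M(\sigma,E)=M(\tau,E), \tag{8}$$
$$E=\Lambda(E,\bar M)^{-N-\theta(\sigma,E)-\theta(\tau,E)},\qquad\bar M=\tfrac12\bigl(M(\sigma,E)+M(\tau,E)\bigr). \tag{9}$$
The orbit is then homoclinic to $p_0$.

Put $L=N+w(\sigma+\tau)$. The exponent in (9) is $-L$ plus a function periodic in $\sigma$ and $\tau$. Fix $\eta$ with $1/\min\Lambda<\eta<1$. The right side of (9) and each of its derivatives are $O(\eta^L)$, uniformly for $|E|\le E_0$.

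By the contraction principle, for $L\ge L_0$ equation (9) has a unique solution $E=E_N(\sigma,\tau)$. It is positive, analytic, and $O(\eta^L)$ together with each derivative. Uniqueness gives
$$E_N(\sigma+1,\tau)=E_N(\sigma,\tau+1)=E_{N+w}(\sigma,\tau). \tag{10}$$
It remains to solve
$$H_N(\sigma,\tau):=M(\sigma,E_N(\sigma,\tau))-M(\tau,E_N(\sigma,\tau))=0. \tag{11}$$

The orbit given by a solution of (11) is the point $(\sigma\bmod1,E)$ of $\Sigma$. Its mirror image is the point $(\tau\bmod1,E)$. Therefore
$$\text{the orbit is symmetric if and only if }\tau-\sigma\in\mathbb Z. \tag{12}$$

Let $n_*$ be the real value of $n$ at which $x_n=y_n$ in (7). Then, uniformly,
$$z_n=z_n(\sigma)+O(\sqrt E)\quad(n\le n_*),\qquad z_n=Rz_{N-n}(\tau)+O(\sqrt E)\quad(n\ge n_*). \tag{13}$$
Indeed, before the passage (7), the first difference is $O(E)$ by smooth dependence in $W^u(p_0)$. During the passage, $x_n$ differs by $O(E)$ from its value at $E=0$, and $y_n\le\sqrt E$ for $n\le n_*$. The second estimate is the mirror image of the first.

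### Proof of (a)

The diagonal $\tau=\sigma$ solves (11). It defines $\mathcal S_N$, with
$$\mu=M(\sigma,E_N(\sigma,\sigma))=m(\sigma)+O(\eta^L),$$
and likewise for derivatives.

The pairs $(N,\sigma)$ and $(N',\sigma')$ give the same point of $\Sigma$ exactly when $\sigma-\sigma'\in\mathbb Z$ and their values of $E$ agree. By (9), the latter condition then means $N+2w\sigma=N'+2w\sigma'$. This gives two simple rays for $w=1$ and disjoint circles for $w=0$. ∎

### Proof of (b)

We use three standard facts.

- *Curve selection* [14]. A point in the closure of a subanalytic set is the initial point of an analytic arc that otherwise lies in the set.
- *Plane analytic curves* (a consequence of Puiseux's theorem). The zero set of a nonzero real-analytic function of two variables is locally a star with a finite, even number of arms, possibly none.
- *The crossing lemma of plane topology.* If a closed subset of a rectangle meets every path from bottom to top, then one of its components meets both lateral sides.

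The set of $(\sigma,E)\in[0,1]\times(0,E_0]$ such that $\sigma$ maximizes $M(\cdot,E)$ is subanalytic, and it accumulates at $E=0$. Along an arc given by curve selection, $E$ is nonconstant and analytic, hence initially strictly increasing. We obtain a continuous function $s$ on an interval $[0,E_1]$ with
$$M(s(E),E)=\max_\sigma M(\sigma,E),\qquad|s(E)-s_0|<\tfrac12,\qquad s_0=s(0)\in[0,1].$$
Increase $L_0$ so that $E_N\le E_1$. Consider the rectangle
$$\Pi=\{(\sigma,\tau):0\le\tau-\sigma\le1,\ |\sigma+\tau-2(s_0+j)|\le2\}.$$
The function $H_N$ vanishes on the lateral sides $\tau=\sigma$ and $\tau=\sigma+1$. By (10), these correspond to $\mathcal S_N$ and $\mathcal S_{N+w}$. So
$$\tilde H=\frac{H_N}{\sin\pi(\tau-\sigma)}$$
extends analytically across them. Let $Z$ be its zero set in $\Pi$.

Suppose some path from the bottom to the top of $\Pi$ avoids $Z$. After a small perturbation it also avoids the lateral sides. Then $H_N$ has a constant nonzero sign on it.

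At the bottom $\sigma,\tau\le s_0+j-\frac12$, and at the top $\sigma,\tau\ge s_0+j+\frac12$. So somewhere on the path $\sigma=j+s(E_N(\sigma,\tau))$, and there $H_N\ge0$. Somewhere on the path $\tau=j+s(E_N(\sigma,\tau))$, and there $H_N\le0$. This is a contradiction. Note that the argument depends on the *same* value of $E$ occurring in both terms of (11).

By the crossing lemma, a component of $Z$ meets both lateral sides. Since $Z$ is locally path-connected, it contains a path from $\tau=\sigma$ to $\tau=\sigma+1$. Keep the part from its last visit to the first side to its next visit to the second.

This path solves (11), and its interior points are asymmetric by (12). Say it runs from $(\alpha,\alpha)$ to $(\beta,\beta+1)$. The ranges of $\sigma$ and $\tau$ along it are intervals containing $\alpha$, so their union contains $[\beta,\beta+1]$. Since
$$\mu=m(\sigma)+O(\eta^L)=m(\tau)+O(\eta^L),$$
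the parameter comes within $O(\eta^L)$ of every value of $m$. ∎

## 4. Proof of Theorem A(b)–(d)

Fix $d>0$, and apply Section 3 to the regular 1-loop of Section 2.

**Lemma 7.** *For large $L$, every solution of (11) gives a pulse of width $L+O(1)$.*

*Proof.* By (13), the solution $U$ is uniformly close to a front followed by a reflected front, at distance $L+O(1)$. So there are two windows of bounded length such that $D>0$ on the first, $D<0$ on the second, and $\sup r<0$ outside them.

By (MP), $D>0$ to the left of the first window and $D<0$ to the right of the second. If $D_i\le0$ at a site between them, (MP) gives $D_n<0$ for all $n>i$. So $U$ is unimodal. It tends to $0$ at both ends, so it is positive.

At its maximum, $f(U_n,\mu)=-d\Delta U_n>0$, and $U_n$ is close to $b$. Hence $U_n<b$. The width follows from (13). ∎

Theorem B and Lemma 7 give part (c), and the analytic parts of the snakes in (b). It remains to show that these contain all wide symmetric pulses, to connect them to zero, and to prove (d).

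**Lemma 8.** *Let $(U^j,\mu_j)$ be pulses with maxima at $n=0$. Along a subsequence, one of the following holds.*

1. *They converge in $\ell^\infty\times(0,1)$ to a pulse.*
2. *They converge to $(0,0)$ in $\ell^\infty\times\mathbb R$.*
3. *We have $\mu_j\to\mu\in(0,1)$. There are integers $\alpha_j,\beta_j\to\infty$ and fronts $V,V'$ such that $U^j_{n-\alpha_j}\to V_n$ uniformly for $n\le\alpha_j$, and $U^j_{\beta_j-n}\to V'_n$ uniformly for $n\le\beta_j$.*

*The widths are bounded in the first two cases and tend to infinity in the third.*

*Proof.* Assume $\mu_j\to\mu$ and $U^j_0\to h$. Equation (1) at the maximum gives $U_0^j\ge a(\mu_j)$. If $h=0$, then $a(\mu)=0$, so $\mu=0$ and we are in case 2.

Otherwise choose $t\in(0,h)$ with $f(t,\mu)\ne0$. Let $-\alpha_j$ and $\beta_j$ be the first and last sites where $U^j\ge t$. As in Lemma 3, pointwise limits of the translates centred at these sites are nonconstant.

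If $\alpha_j$ or $\beta_j$ has a bounded subsequence, then a subsequence of $U^j$ converges pointwise to a nonconstant unimodal solution. This is a pulse by Lemma 1. Otherwise both recentred limits are monotone, and Lemma 1 gives the fronts $V,V'$. In each case, monotonicity on either side of $0$ gives the stated uniform convergence. ∎

### All wide pulses come from (11)

Take pulses whose widths tend to infinity, and pass to a subsequence in case 3. Put
$$z^j_n=(U^j_{n-1-\alpha_j},U^j_{n-\alpha_j}),\qquad N_j=\alpha_j+\beta_j+1.$$
By uniform convergence, there is a fixed $n_0$ with the following property for large $j$. The point $z^j_n$ lies in the local unstable manifold of $p_0$ for $n\le-n_0$, and in $B$ for $n_0\le n\le N_j-n_0$.

Hence $(z^j,\mu_j)$ converges in $\Sigma$ to a point of $C$. So $z^j=z(\sigma_j,E_j)$, with $\sigma_j$ bounded and $E_j\to0$. Likewise $Rz^j_{N_j-n}=z_n(\tau_j,E_j')$ with $\tau_j$ bounded.

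The two formulas (7) describe the same passage through $B$. Comparing them gives $E_j=E_j'$, (8) and (9). Thus every sufficiently wide pulse is a shift of one given by (11).

If such a pulse is symmetric, (12) and (10) show that it is a shift of a point of $\mathcal S_0\cup\mathcal S_1$. A pulse has at most one centre of symmetry. So every sufficiently wide element of $\mathcal P_N$ lies on $\mathcal S_N$.

### Continuation to zero

This step follows the idea of analytic global bifurcation theory [15]. Let $X_N\subset\ell^\infty$ be the space of sequences with $U_n=U_{N-1-n}$.

For a pulse, $D_n=0$ implies $D_{n-1}=-D_{n+1}\ne0$ by (2). So a pulse in $\mathcal P_N$ is strictly monotone on each side of its centre. As for fronts, (MP) then shows that $\mathcal P_N$ is open among the solutions in $X_N\times(0,1)$.

At a pulse, $\mathcal L$ is Fredholm of index zero on $X_N$. Its kernel has dimension at most one, because two decaying solutions have zero Wronskian. By the implicit function theorem or Lyapunov–Schmidt reduction, $\mathcal P_N$ is locally homeomorphic to the zero set of an analytic function of two variables. It is therefore locally a disc or a star with an even number of arms. Both types of point form open sets.

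Let $\mathcal T$ be the part $\sigma>\sigma_1$ of $\mathcal S_N$, with $\sigma_1$ large. The width tends to infinity along $\mathcal S_N$, so $\overline{\mathcal T}$ is a properly embedded ray. Pulses near it are wide, so $\mathcal P_N$ coincides with $\mathcal S_N$ there.

It follows that the component $\mathcal C$ of $\mathcal P_N$ containing $\mathcal T$ is a locally finite graph with all degrees even. Then $\mathcal C\setminus\mathcal T$ is a connected, locally finite graph with exactly one vertex of odd degree, namely the endpoint of $\mathcal T$.

A finite graph has an even number of vertices of odd degree. So $\mathcal C\setminus\mathcal T$ is not compact. By König's lemma, it contains a simple ray that starts at the endpoint of $\mathcal T$ and eventually leaves every compact subset.

Apply Lemma 8 to any sequence going to infinity along this ray. Case 1 is impossible, because $\mathcal C\setminus\mathcal T$ is closed in $\mathcal P_N$. Case 3 is impossible, because all sufficiently wide elements of $\mathcal P_N$ lie in $\mathcal T$. So the ray converges to $(0,0)$. Joining it to $\mathcal T$ completes the proof of (b).

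### Stability

The vector $(V'(\sigma),m'(\sigma))$ is a positively oriented solution of (3). So Lemma 2(3) gives the assertions about fronts.

For the pulse $U=U^N(\sigma+j)$ we use the usual IMS localization; see [4] for finer spectral information. Choose cutoffs with $\zeta_1^2+\zeta_2^2=1$ and increments $O(1/j)$, such that $\zeta_1=1$ for $n\le-j/2$ and $\zeta_2=1$ for $n\ge j/2$. Then
$$\langle v,\mathcal Lv\rangle=\sum_{i=1,2}\langle\zeta_iv,\mathcal L\zeta_iv\rangle+O(j^{-2})\|v\|_2^2.$$
By (13), $U$ is uniformly within $o(1)$ of $S^jV(\sigma)$ on the support of $\zeta_1$, and of its mirror image on the support of $\zeta_2$. Also $\mu_N(\sigma+j)\to m(\sigma)$.

If the front is stable, the form is therefore negative definite for large $j$. If the front is unstable, its form is positive on some finitely supported vector. A shift of that vector shows that $U$ is unstable. This proves (d) and completes the proof of Theorem A. ∎
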